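\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rbar}{\overline r}
\newcommand{\Mbar}{\overline M}
\newcommand{\bFp}{\overline{\F}_p}
\newcommand{\bQp}{\overline{\Q}_p}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frob}{Frob}
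\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Gelfand-Kirillov dimension for the quaternion algebra over $\Q_p$]
{On the Gelfand-Kirillov dimension of some mod $p$ representations of the quaternion algebra over $\Q_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq5$, let $v$ be a place of a totally real field $F$ with $F_v\cong\Q_p$, and let $B/F$ be a quaternion algebra ramified at $v$ and at all infinite places but at most one. Hu and Wang showed, under Taylor-Wiles and genericity hypotheses, that the Hecke eigenspaces in the mod $p$ cohomology attached to $B$ have Gelfand-Kirillov dimension $1$ as representations of $B_v^\times$. We give a short proof, in which the residual Galois representation need only be absolutely irreducible. As in the work of Sorgdrager, the bound comes from the Casimir operator. Here it is carried to characteristic $p$ by two applications of the Artin-Rees lemma, and the theory of locally analytic representations is not needed.
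\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p\geq5$ be a prime and let $D$ be the quaternion division algebra over $\Q_p$. The mod $p$ Langlands correspondence for $\GL_2(\Q_p)$ is expected to have a counterpart for $D^\times$, and the cohomology of Shimura curves supplies the candidates.

To describe them, fix a totally real field $F$ and a place $v$ with $F_v\cong\Q_p$. Let $B$ be a quaternion algebra over $F$ with $B_v\cong D$ which splits at exactly one infinite place; definite algebras are included from \S\ref{sec:global} on. Write $X_U$ for the Shimura curve of level $U$. To a continuous irreducible representation $\rbar:G_F\to\GL_2(\bFp)$ and a compact open subgroup $U^v$ of $(B\otimes_F\A_{F,f}^{v})^\times$ one attaches the admissible smooth representation
\[
\pi_v^B(\rbar):=\varinjlim_{U_v}\Hom_{G_F}\big(\rbar,H^1_{\et}(X_{U^vU_v}\times_F\overline F,\bFp)\big)
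\]
of $D^\times$. If nonzero, it has infinite length (\cite{BD}, \cite{Scholze}), and its size is measured by the Gelfand-Kirillov dimension. The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}\label{thm:intro}
If $\pi_v^B(\rbar)\neq0$, then its Gelfand-Kirillov dimension is $1$.
\end{theorem}

This is the main theorem of Hu and Wang \cite[Thm.~1.1]{HW}, who assume in addition that $p$ is unramified in $F$, that $\rbar$ satisfies the Taylor-Wiles hypotheses, and that $\rbar$ satisfies local conditions including genericity at $v$. The version with coefficients and with $B$ possibly definite, \cite[Thm.~6.11]{HW}, is contained in Theorem \ref{thm:main} below.

An earlier result, for $\rbar$ reducible at $v$, is due to Pa\v{s}k\=unas \cite{Pas}. The proof in \cite{HW} follows the strategy of \cite{BHHMS}. It glues lattices in locally algebraic types, compares potentially crystalline deformation rings by means of the $p$-adic Langlands correspondence for $\GL_2(\Q_p)$, and concludes by patching. Dotto and Le Hung \cite{DL} treat unramified $F_v$, again under a genericity condition, by patching and explicit local models.

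A second approach goes through infinitesimal characters. Dospinescu, Pa\v{s}k\=unas and Schraen expressed the action of the Casimir operator on completed cohomology in terms of Sen theory \cite{DPS25}, and bounded the dimension of Banach representations having an infinitesimal character \cite{DPS23}. Sorgdrager \cite{Sor} obtained the expected bound for $\GL_2$ and quaternion algebras over any $p$-adic field, $p>2$, by showing that the symbols of the Casimir operators at several radii annihilate a graded module; see \cite{Zhao} for a refinement. A bound for the eigenspaces in characteristic $0$ does not imply Theorem \ref{thm:intro}, because the mod $p$ eigenspace might be larger than their reductions. This obstacle is overcome in Sorgdrager's thesis. According to \cite[\S1]{DLLM}, where the result is quoted for $\GL_2$, the proof of \cite[Thm.~5.3.1]{SorThesis} together with \cite[Thm.~9.20]{DPS25} applies to mod $p$ eigenspaces as soon as $\rbar$ is absolutely irreducible. We therefore claim no novelty for the removal of the hypotheses of \cite{HW}. We have not had access to the thesis, and the comparison of methods below is with \cite{Sor}.

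Our proof belongs to this second approach. The use of Sen theory and of the density of algebraic vectors is taken from \cite{DPS25}. The idea of extracting two relations from one Casimir operator, by means of a filtration with unequal weights, is taken from \cite{Sor}. What we contribute is an elementary passage to characteristic $p$.

Here is the argument. Completed homology is a finite free module $M$ over the Iwasawa algebra $\Lambda$ of a three-dimensional subgroup of $D^\times$, with an action of the deformation ring $(R,\fm)$ of $\rbar$, and we must bound $M/\fm M$. Written as a power series in the generators of $\Lambda$, the Casimir operator $\Delta$ has unbounded denominators. By Sen's theorem it has bounded denominators relative to the enlarged lattice $R[\fm^n/p]M$. So $p^\nu\Delta$ is divisible by $p$ relative to this lattice when $\nu$ is large, and the Artin-Rees lemma shows that its first term with a unit coefficient kills $\gr(M/\fm M)$. An even and an odd value of $\nu$ give two independent equations in three variables. This shortens the known route in two ways.
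\begin{itemize}
\item Already for a single Banach representation, \cite{Sor} uses filtered modules over the distribution algebras of \cite{ST} at a sequence of radii, a comparison with the subgroups of $p^N$-th powers, and a torsion-freeness theorem for the graded modules. Here Lemmas \ref{lem:casimir} and \ref{lem:AR} take their place. The same Lemma \ref{lem:AR} also deals with the possible failure of flatness of $M$ over $R$, so no theory in families is required.
\item We do not quote the existence of an infinitesimal character. The substitute that we need, Proposition \ref{prop:bounded}, concerns one affinoid and classical forms of one level, and is proved directly.
\end{itemize}
The external inputs are Lazard's description of Iwasawa algebras, the existence of the Sen polynomial, and standard facts about Hilbert modular forms and their Galois representations. No result of the papers discussed above is used.

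In \S\ref{sec:group} we expand the Casimir operator in coordinates on $D^\times$. The Artin-Rees argument occupies \S\ref{sec:lattices}. We recall the properties of completed homology in \S\ref{sec:global} and prove the theorem in \S\ref{sec:GK}.

\subsection{Notation}
Throughout, $p\geq5$ and $\F$ is a finite field containing $\F_{p^2}$ over which $\rbar$ is defined. Put $\cO=W(\F)$ and $E=\cO[1/p]\subset\bQp$. The valuation $v_p$, on $\bQp$ or on $D$, is normalized by $v_p(p)=1$. We write $G_L$ for the absolute Galois group of a field $L$, and $(-)^\vee$ for the Pontryagin dual.

The grade $j_A(N)$ of a module $N$ over a ring $A$ is the least $j$ with $\Ext^j_A(N,A)\neq0$. The Gelfand-Kirillov dimension of a nonzero admissible smooth $\F$-representation $\pi$ of $D^\times$ is
\[
\dim_{D^\times}(\pi):=5-j_{\cO[\![G_0]\!]}(\pi^\vee),
\]
where $G_0$ is any torsion-free compact open subgroup. It is unchanged by extension of scalars.

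\section{The $p$-adic Lie group $D^\times$ and its Casimir operator}\label{sec:group}

\subsection{Results of Lazard}\label{ss:lazard}
Choose a nonsquare $u\in\Z_p^\times$. The maximal order $\cO_D$ has a $\Z_p$-basis $1,\bi,\bj,\bi\bj$ with $\bi^2=u$, $\bj^2=p$ and $\bi\bj=-\bj\bi$. Let
\[
H:=\{g\in D^\times\mid \Nrd(g)=1,\ v_p(g-1)\geq3/2\}.
\]
This is a torsion-free pro-$p$ group, and $\Q_p^\times\times H$ is open in $D^\times$. The logarithm maps $H$ bijectively onto the $\Z_p$-lattice with basis
\[
y_1=p\bj,\qquad y_2=p\bi\bj,\qquad y_3=p^2\bi.
\]
The function $\omega(g)=v_p(g-1)-1$ is a $p$-valuation on $H$, as $1/2>1/(p-1)$. The elements $g_i=\exp(y_i)$ form an ordered basis, with $\omega(g_i)=\frac12,\frac12,1$. The graded Lie algebra of $H$ is abelian, since $\omega(ghg^{-1}h^{-1})\geq\omega(g)+\omega(h)+1$.

Let $\Lambda=\cO[\![H]\!]$ and $b_i=g_i-1\in\Lambda$. For $\alpha\in\Z_{\geq0}^3$ put $b^\alpha=b_1^{\alpha_1}b_2^{\alpha_2}b_3^{\alpha_3}$, and call
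\[
|\alpha|:=\alpha_1+\alpha_2+2\alpha_3
\]
the \emph{degree} of this monomial. Every element of $\Lambda$ is uniquely a series $\sum a_\alpha b^\alpha$ with $a_\alpha\in\cO$. For an integer $e\geq2$ and a series with coefficients in $E$, set
\[
\ord_e\Big(\sum a_\alpha b^\alpha\Big):=\inf_\alpha\big(e\,v_p(a_\alpha)+|\alpha|\big).
\]
By Lazard's theorem (\cite{Lazard}, see \cite[\S28]{Schneider}), the sets $\Fil^k\Lambda=\{\mu\in\Lambda\mid\ord_2(\mu)\geq k\}$ form a complete ring filtration, and
\[
\gr\Lambda=\F[x_0,x_1,x_2,x_3]
\]
is the commutative polynomial ring on the symbols of $p,b_1,b_2,b_3$. Consequently $\Lambda$ and its Rees ring $\bigoplus_{k\in\Z}\Fil^k\Lambda$ are noetherian \cite[Prop.~II.2.2.1]{LvO}.

We filter every $\Lambda$-module $N$ by $\Fil^kN=(\Fil^k\Lambda)N$. If $N$ is finitely generated, then $j_\Lambda(N)=j_{\gr\Lambda}(\gr N)$ by \cite[Thm.~III.2.5.2]{LvO}. Suppose that $\pi\neq0$ is an admissible smooth $\F$-representation of $D^\times$ on which an open subgroup $Z$ of $1+p\Z_p$ acts trivially. The grade of $\pi^\vee$ over $\cO[\![Z\times H]\!]$ is then $j_\Lambda(\pi^\vee)+1$, so
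\begin{equation}\label{eq:dim}
\dim_{D^\times}(\pi)=\text{the Krull dimension of the $\gr\Lambda$-module }\gr(\pi^\vee).
\end{equation}

\subsection{Algebraic representations}
Fix an isomorphism $D\otimes_{\Q_p}E\cong M_2(E)$. For $k\geq0$ let $V_k=\Sym^{2k}E^2\otimes\det^{-k}$, an absolutely irreducible representation of $H$ of dimension $2k+1$.

Let $\Lambda_e$ be the completion of $\Lambda[1/p]$ for $\ord_e$. It consists of the series $\sum a_\alpha b^\alpha$ with $a_\alpha\in E$ and $e\,v_p(a_\alpha)+|\alpha|\to\infty$. This is one of the algebras of \cite{ST}, but we use it only as a Banach space. The next lemma is a form of the well-known density of algebraic functions.

\begin{lemma}\label{lem:separate}
Let $e\geq2p$. The action maps $\Lambda[1/p]\to\End_E(V_k)$ extend continuously to $\Lambda_e$. An element of $\Lambda_e$ which acts as zero on every $V_k$ is zero.
\end{lemma}

\begin{proof}
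Identify $\Z_p^3$ with $H$ by $t\mapsto g(t)=g_1^{t_1}g_2^{t_2}g_3^{t_3}$, and view the elements of $\Lambda$ as measures. Then $b^\alpha(f)$ is the $\alpha$-th finite difference of $f$ at $0$. When $f$ is a monomial in $t$, this is an integer divisible by $\alpha_1!\alpha_2!\alpha_3!$, so its valuation is at least $\sum_i\lfloor\alpha_i/p\rfloor\geq|\alpha|/e-3$. Hence each $\mu=\sum a_\alpha b^\alpha\in\Lambda_e$ defines a linear form on the Tate algebra $E\langle t\rangle=E\langle t_1,t_2,t_3\rangle$, with
\[
v_p(\mu(f))\geq\ord_e(\mu)/e-3\qquad(f\in\cO\langle t\rangle).
\]
Its value on $\prod_i\binom{t_i}{\alpha_i}$ is $a_\alpha$. So it suffices to prove that the span $\mathcal P$ of the matrix coefficients of all the $V_k$ is a dense subspace of $E\langle t\rangle$.

Under conjugation we have $D\otimes E\cong V_0\oplus V_1$. By the Clebsch-Gordan rule, $\mathcal P$ is therefore the $E$-algebra generated by the matrix coefficients of
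\[
\Ad g(t)=\exp(t_1\ad y_1)\exp(t_2\ad y_2)\exp(t_3\ad y_3).
\]
A term of total degree $n$ in $t$ raises the valuation on $D$ by at least $3n/2-v_p(n!)$. This tends to infinity, and is at least $3$ for $n\geq2$. Thus, in the basis $1,\bi,\bj,\bi\bj$, the matrix $\Ad g(t)$ has entries in $\Z_p\langle t\rangle$ and is congruent to $1+\sum t_i\ad y_i$ modulo $p^3$. Explicitly, modulo $p^3$,
\[
\Ad g(t)(\bi)\equiv\bi-2pt_1\,\bi\bj-2put_2\,\bj,\qquad
\Ad g(t)(\bj)\equiv\bj+2p^2t_2\,\bi+2p^2t_3\,\bi\bj.
\]
So $\mathcal P$ contains an element of $t_i+p\cO\langle t\rangle$ for each $i$. These three elements generate a dense subalgebra of $E\langle t\rangle$.
\end{proof}

\subsection{The Casimir operator}
Define
\[
\Delta:=up\log(1+b_1)^2-p\log(1+b_2)^2+\log(1+b_3)^2=\sum_{n\geq2}\lambda_n\,(up\,b_1^n-p\,b_2^n+b_3^n),
\]
where $\lambda_n=(-1)^n\sum_{i+j=n}1/(ij)$, the sum being over $i,j\geq1$. As $v_p(\lambda_n)\geq-2\log n/\log p$, this series lies in every $\Lambda_e$. For $l\geq1$ put
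\begin{align*}
Q_{2l-1}&=ub_1^{2p^l}-b_2^{2p^l},& s_{2l-1}&=2p^l,\\
Q_{2l}&=b_3^{2p^l},& s_{2l}&=4p^l,
\end{align*}
so that $Q_\nu$ is homogeneous of degree $s_\nu$.

\begin{lemma}\label{lem:casimir}
Let $e\geq2p$.

(i) $\Delta$ acts on $V_k$ by the scalar $up^4\big((2k+1)^2-1\big)$.

(ii) For every sufficiently large $\nu$ there is $P_\nu\in\Lambda$ such that
\[
\ord_e(p^\nu\Delta-Q_\nu-pP_\nu)>s_\nu.
\]
\end{lemma}

\begin{proof}
(i) The series $\log(1+b_i)$ acts on $V_k$ as the element $y_i$ of the Lie algebra. In $D$ the $y_i$ anticommute, and their squares are $p^3$, $-up^3$, $up^4$. So $\Delta/(up^4)$ acts as the sum of the squares of an orthonormal basis of $\mathfrak{sl}_2$ for the form $\frac12\tr(yy')$. This is the usual Casimir operator, whose value on $\Sym^{2k}$ is $2k(2k+2)$.

(ii) If $i+j\leq2p^l$, then $ij<p^{2l}$ unless $i=j=p^l$. If $i+j\leq p^l$, then $v_p(ij)\leq2l-2$. Therefore
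\begin{gather*}
p^{2l}\lambda_n\in p\Z_p\quad(n<2p^l),\qquad p^{2l}\lambda_{2p^l}\in1+p\Z_p,\\
p^{2l-1}\lambda_n\in p\Z_p\quad(n\leq p^l).
\end{gather*}
It follows that, for every $\nu\geq1$, the part of $p^\nu\Delta$ of degree at most $s_\nu$ has the form $Q_\nu+pP_\nu$ with $P_\nu\in\Lambda$. Indeed, for $\nu=2l-1$ we apply the first line to $b_1,b_2$ and the second to $b_3$. For $\nu=2l$ we apply the first line to $b_3$ and the second, with $l+1$ in place of $l$, to $b_1,b_2$; here we use $4p^l\leq p^{l+1}$.

Now let $ab^\alpha$ be a term of $p^\nu\Delta$ with $|\alpha|>s_\nu$. If $a$ is integral, then $\ord_e(ab^\alpha)>s_\nu$. If $v_p(a)=-j<0$, then $b^\alpha$ has a unit coefficient in $p^{\nu+j}\Delta$, so $|\alpha|\geq s_{\nu+j}$ by the previous paragraph. The gaps $s_{\nu+1}-s_\nu$ tend to infinity. Hence, once $\nu$ is large, $s_{\nu+j}-ej>s_\nu$ for all $j\geq1$, and again $\ord_e(ab^\alpha)>s_\nu$.
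\end{proof}

\section{Lattices in modules over the Iwasawa algebra}\label{sec:lattices}

\subsection{Removing denominators}

\begin{lemma}\label{lem:AR}
Let $A=\Lambda[Y_1,\dots,Y_t]$ be a polynomial ring in central variables, filtered either by $J_k=(Y_1,\dots,Y_t)^k$ or by $J_k=(\Fil^k\Lambda)A$. Let $L$ be a finitely generated $A$-module without $p$-torsion. If $e$ is sufficiently large, then in $L[1/p]$ we have
\[
L\cap\sum_{j\geq0}p^{-j}J_{s+ej}L=J_sL\qquad\text{for all }s\geq0.
\]
\end{lemma}

\begin{proof}
Put $J_k=A$ for $k<0$. The Rees ring $\bigoplus_{k\in\Z}J_k$ is a polynomial ring over $\Lambda$ in the first case, and over the Rees ring of $\Lambda$ in the second, so it is noetherian. The submodule $\bigoplus_k(pL\cap J_kL)$ of the finitely generated module $\bigoplus_kJ_kL$ is thus generated in degrees $\leq e$ for all large $e$. This gives the Artin-Rees inclusion
\[
pL\cap J_{k+e}L\subset pJ_kL\qquad(k\geq0).
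\]
Suppose that $z=\sum_{j=0}^hp^{-j}z_j$ lies in $L$, with $z_j\in J_{s+ej}L$ and $h>0$. Multiplying by $p^h$ shows that $z_h\in pL$. Hence $z_h/p\in J_{s+e(h-1)}L$, and the last term of the sum can be absorbed into the preceding one. By induction on $h$ we get $z\in J_sL$.
\end{proof}

\subsection{Enlarging a lattice}\label{ss:enlarge}
Let $(R,\fm)$ be a complete noetherian local commutative $\cO$-algebra with residue field $\F$. For $n\geq1$ consider the subring
\[
R_n:=R[\fm^n/p]=\sum_{j\geq0}p^{-j}\fm^{nj}
\]
of $R[1/p]$. These rings decrease as $n$ grows.

Let $M$ be a free $\Lambda$-module with basis $m_1,\dots,m_d$, equipped with an $\cO$-algebra map $R\to\End_\Lambda(M)$, and put $\Mbar=M/\fm M$. We define $\ord_e$ on $M[1/p]$, and on its completion $M_e=\bigoplus_i\Lambda_em_i$, as the minimum over the coordinates.

\begin{proposition}\label{prop:lattice}
There are integers $n\geq1$ and $e\geq2p$ with the following properties.

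(i) We have $\ord_e\geq0$ on $R_nM$.

(ii) Let $m\in M$ and $s\geq0$. If $\ord_e(m-pm')>s$ for some $m'\in R_nM$, then the image of $m$ in $\Mbar$ lies in $\Fil^{s+1}\Mbar$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:AR} to $M$ with the first filtration and $s=1$, the $Y_i$ acting through generators of $\fm$. We obtain $e_0$ such that $M\cap\sum_{j\geq0}p^{-j}\fm^{1+e_0j}M=\fm M$. Put
\[
L=R_{e_0+1}M,\qquad L'=\fm M+\sum_{j\geq1}p^{-j}\fm^{(e_0+1)j}M.
\]
Then $L=M+L'$ and $M\cap L'=\fm M$. So the projection $M\to\Mbar$ extends to a $\Lambda$-linear map
\[
\theta:L\longrightarrow L/L'\cong\Mbar.
\]
Next, $L$ is finitely generated over a polynomial ring over $\Lambda$, whose variables act through generators of $\fm^{e_0+1}$ divided by $p$. Lemma \ref{lem:AR}, now with the second filtration, gives $e\geq2p$ such that
\begin{equation}\label{eq:AR}
L\cap\sum_{j\geq0}p^{-j}\Fil^{s+1+ej}L=\Fil^{s+1}L\qquad(s\geq0).
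\end{equation}
Take $n=\max(e_0+1,de)$, so that $R_nM\subset L$.

(i) The $R$-module $M/\Fil^1M$ has dimension $d$ over $\F$, so $\fm^dM\subset\Fil^1M$. Since $R$ commutes with $\Lambda$, we deduce that $p^{-j}\fm^{nj}M\subset p^{-j}\Fil^{ej}M$. Now use that $\ord_e\geq\ord_2$ on $M$.

(ii) The element $z=m-pm'$ lies in $L$. Group the terms of its expansion according to the valuation of their coefficients, which is bounded below. The terms of positive valuation add up to an element of $pM$. Those of valuation $-j\leq0$ have degree at least $s+1+ej$. Hence
\[
z\in pM+\sum_{j\geq0}p^{-j}\Fil^{s+1+ej}M,
\]
and \eqref{eq:AR} gives $z\in pM+\Fil^{s+1}L$. Thus $m\in pL+\Fil^{s+1}L$. We conclude by applying $\theta$, as $p\Mbar=0$.
\end{proof}

\section{Automorphic forms and completed homology}\label{sec:global}

The material of this section is standard.

\subsection{The Hecke eigenspaces}
Let $F$ and $v$ be as in the introduction. Let $B$ be a quaternion algebra over $F$ with $B_v\cong D$ which splits at exactly $q$ infinite places, where $q\in\{0,1\}$. Fix a compact open subgroup $U^v$ of $(B\otimes_F\A_{F,f}^v)^\times$ and an open subgroup $Z$ of $1+p\Z_p\subset D^\times$. Let $\sigma$ be a finite free $\cO$-module with a smooth action of $U^v$, such that $F^\times\cap U^vZ$ acts trivially through its projection to $U^v$. For Theorem \ref{thm:intro} one takes $\sigma=\cO$.

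Let $\mathcal H$ be a point if $q=0$, and $\mathbb C\setminus\mathbb R$ if $q=1$. For an open subgroup $U_v\subset ZH$ put
\[
X(U_v)=B^\times\backslash\big(\mathcal H\times(B\otimes_F\A_{F,f})^\times/U^vU_v\big).
\]
An element of $B^\times$ with a fixed point has finite order modulo $F^\times$, and its image in $D^\times/\Q_p^\times$ lies in a conjugate of the torsion-free group $H$. It therefore belongs to $F^\times\cap U^vZ$. So the transition maps are unramified coverings, $\sigma$ defines a local system at each level, and $X(ZH')\to X(ZH)$ is Galois with group $H/H'$ for every open normal subgroup $H'\subset H$.

Let $\rbar:G_F\to\GL_2(\F)$ be continuous and absolutely irreducible. Let $S$ be a finite set of places, containing those above $p\infty$, outside which $B$, $U^v$, $\sigma$ and $\rbar$ are unramified. Let $\fm_{\rbar}$ be the maximal ideal of $\cO[T_w,S_w: w\notin S]$ modulo which the Hecke polynomial $X^2-T_wX+\mathrm N(w)S_w$ is the characteristic polynomial of $\rbar(\Frob_w)$. Our conventions are those of \cite[\S5]{Scholze}. The other usual conventions change the Galois representations below by a dual or a Tate twist, which does not affect the argument. We study
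\begin{equation}\label{eq:pi}
\pi:=\varinjlim_{U_v}H^q(X(U_v),\sigma/p)[\fm_{\rbar}],
\end{equation}
and we assume that $\pi\neq0$.

\subsection{Completed homology}
Let $\sigma^*$ be the $\cO$-dual of $\sigma$, let the Hecke operators act on homology by transposition, and put
\[
M:=\varprojlim_{H'}M_{H'},\qquad M_{H'}:=H_q(X(ZH'),\sigma^*)_{\fm_{\rbar}}.
\]
Let $(R,\fm)$ be the universal deformation ring of $\rbar$ for deformations unramified outside $S$, which is noetherian. Let $\rho:G_{\Q_p}\to\GL_2(R)$ be the restriction of the universal deformation to a decomposition group at $v$.

\begin{proposition}\label{prop:global}
The module $M$ has the following properties.
\begin{itemize}
\item[(M1)] It is finite free over $\Lambda$.
\item[(M2)] There is an $\cO$-algebra map $R\to\End_\Lambda(M)$ for which $M/\fm M\cong\pi^\vee$. Moreover, $Z$ acts trivially on $\pi$.
\item[(M3)] For every $k\geq0$, the space $\Hom_\Lambda(M,V_k)\otimes_E\bQp$ is spanned by eigenvectors for $R$. If $\chi:R\to\bQp$ is the character of such a vector, then $\chi\circ\rho$ is Hodge-Tate, and its two weights differ by $2k+1$.
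\end{itemize}
\end{proposition}

\begin{proof}
(M1) The Hecke eigensystems in $H^0$ and $H^2$ of a Shimura curve correspond to reducible Galois representations. This remains true for the finite local systems considered here, as one sees by trivializing them at a deeper level. So cohomology localized at $\fm_{\rbar}$ is concentrated in degree $q$. For a $\Lambda$-module $W$ of finite cardinality, the universal coefficient theorem and the Hochschild-Serre spectral sequence then give
\begin{equation}\label{eq:control}
\Hom_H(M_{H'},W)\cong H^q(X(ZH),\sigma\otimes W)_{\fm_{\rbar}}
\end{equation}
whenever $H'$ acts trivially on $W$. The right hand side thus computes $\Hom_\Lambda^{\rm cont}(M,W)$, and it is finite and exact in $W$. Hence $M$ is finitely generated and projective over the local ring $\Lambda$, so it is free. We also see that $M_{H'}$ is its module of $H'$-coinvariants, and so is free over $\cO$.

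(M2) By the Jacquet-Langlands correspondence, the Hecke algebra acting on $M_{H'}$ is reduced, and its eigensystems come from cuspidal Hilbert eigenforms. Their Galois representations \cite{Car86} glue to a deformation of $\rbar$ over this algebra \cite{Car94}. We obtain compatible surjections from $R$ onto these Hecke algebras, taking characteristic polynomials of Frobenius elements to Hecke polynomials. So $R$ acts on $M$, and
\[
(M/\fm M)^\vee=\varinjlim_{H'}H^q(X(ZH'),\sigma/p)[\fm_{\rbar}]=\pi^Z,
\]
again by Hochschild-Serre. At each level, $\A_{F,f}^\times$ acts on cohomology through a ray class group, which is generated by the operators $S_w$. It therefore acts on $\pi$ by an $\F^\times$-valued character, and the pro-$p$ group $Z$ acts trivially.

(M3) Apply \eqref{eq:control} to the finite quotients of an $H$-stable lattice in $V_k$. In the limit, $\Hom_\Lambda(M,V_k)$ becomes a Hecke-equivariant direct summand of $H^q(X(ZH),\sigma\otimes V_k)$. The description of this space by automorphic forms shows that the Hecke action is semisimple. By Jacquet-Langlands, the eigensystems in our summand are those of cuspidal Hilbert eigenforms of weight $2k+2$ at the embedding $F\subset F_v\subset\bQp$, and of weight $2$ at the other embeddings. By Chebotarev's theorem, $\chi$ specializes the universal deformation to the Galois representation of such a form. At $v$, this representation is Hodge-Tate with weights differing by $2k+1$; see \cite[Thm.~1]{Skinner}.
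\end{proof}

\section{The Gelfand-Kirillov dimension of $\pi$}\label{sec:GK}

Keep the notation of \S\ref{sec:global}. Fix a basis $m_1,\dots,m_d$ of $M$, and fix $n$ and $e$ as in Proposition \ref{prop:lattice}.

\subsection{A result of Sen}
We recall the existence of the Sen polynomial in families (\cite{Sen88}, \cite{Sen93}; see also \cite[\S4.1]{BC}).

\begin{theorem}[Sen]\label{thm:sen}
Let $\mathcal A$ be an affinoid $E$-algebra and let $\rho:G_{\Q_p}\to\GL_2(\mathcal A)$ be continuous. There is a monic quadratic polynomial over $\mathcal A$ whose image under any $E$-algebra map $\chi:\mathcal A\to\bQp$ is the characteristic polynomial of the Sen operator of $\chi\circ\rho$. In particular, its discriminant $\delta\in\mathcal A$ satisfies $\chi(\delta)=(h-h')^2$ whenever $\chi\circ\rho$ is Hodge-Tate with weights $h,h'$.
\end{theorem}

\begin{proposition}\label{prop:bounded}
There is an integer $\nu_0\geq0$ such that, for each $i$, the element $p^{\nu_0}\Delta m_i$ lies in the closure of $R_nM$ in $M_e$.
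\end{proposition}

\begin{proof}
Let $\widehat R_n$ be the $p$-adic completion of $R_n$. The $R$-algebra $R_n$ is finitely generated and $\fm^nR_n\subset pR_n$. So $R_n/p$ is of finite type over $\F$, the algebra $\widehat R_n[1/p]$ is affinoid, and $R\to\widehat R_n$ is continuous. Let $\delta\in\widehat R_n[1/p]$ be given by Theorem \ref{thm:sen}. Choose $\nu_0$ such that
\[
p^{\nu_0}\cdot up^4(\delta-1)=\sum_{j\geq0}p^jc_j\qquad\text{with }c_j\in R_n.
\]
By Proposition \ref{prop:lattice}(i), the series $\mu_i=\sum_jp^jc_jm_i$ converges in $M_e$ to an element of the closure of $R_nM$. We show that $\mu_i=p^{\nu_0}\Delta m_i$.

Let $\phi:M\to V_k\otimes_EE'$ be a nonzero eigenvector as in (M3), with character $\chi$, where $E'/E$ is finite. By Lemma \ref{lem:separate}, it extends continuously to $M_e$. In particular it is bounded on $R_nM$. The ring $\chi(R_n)$ is therefore bounded, hence contained in $\cO_{E'}$, and $\chi$ extends to $\widehat R_n$. By (M3) we have $\chi(\delta)=(2k+1)^2$. Using Lemma \ref{lem:casimir}(i), we get
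\[
\phi(\mu_i)=p^{\nu_0}up^4\big((2k+1)^2-1\big)\phi(m_i)=\phi(p^{\nu_0}\Delta m_i).
\]
As the eigenvectors span, $\mu_i-p^{\nu_0}\Delta m_i$ is killed by every element of $\Hom_\Lambda(M,V_k)$, for every $k$. Since $M$ is free, each of its coordinates acts as zero on every $V_k$. It is therefore zero by Lemma \ref{lem:separate}.
\end{proof}

\subsection{The graded module $\gr(\pi^\vee)$}

\begin{theorem}\label{thm:main}
Let $\pi\neq0$ be as in \eqref{eq:pi}. For all sufficiently large $l$, the module $\gr(\pi^\vee)$ is annihilated by
\[
x_0,\qquad ux_1^{2p^l}-x_2^{2p^l},\qquad x_3^{2p^l}.
\]
Moreover, $\dim_{D^\times}(\pi)=1$.
\end{theorem}

\begin{proof}
Recall that $\pi^\vee\cong\Mbar$. Let $\nu>\nu_0$ be large enough for Lemma \ref{lem:casimir}(ii), and fix $i$. By Proposition \ref{prop:bounded}, there is $m'\in R_nM$ with $\ord_e(p^\nu\Delta m_i-pm')>s_\nu$. Hence
\[
\ord_e\big(Q_\nu m_i-p(m'-P_\nu m_i)\big)>s_\nu.
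\]
By Proposition \ref{prop:lattice}(ii), the image of $Q_\nu m_i$ lies in $\Fil^{s_\nu+1}\Mbar$. The classes of the $m_i$ generate $\gr\Mbar$ over the commutative ring $\gr\Lambda$, so the symbol of $Q_\nu$ annihilates $\gr\Mbar$. So does $x_0$, because $p\Mbar=0$. Taking $\nu=2l-1$ and $\nu=2l$ proves the first assertion. It follows that $\gr\Mbar$ is finite over $\F[x_1]$, and \eqref{eq:dim} gives $\dim_{D^\times}(\pi)\leq1$.

It remains to show that $\Mbar$ is infinite. This is known (cf.~\cite[Cor.~3.2.4]{BD}, \cite[Thm.~7.8]{Scholze}), and we include a version of the argument. If $\Mbar$ were finite, the topological Nakayama lemma would show that $M$ is generated over $R$ by finitely many elements, say $t$. Choose $k$ with $2k+1>t$. Since $M$ is free and nonzero, (M3) provides a nonzero eigenvector $\phi:M\to V_k\otimes_E\bQp$. Its image spans a nonzero $H$-stable subspace of dimension at most $t$, contrary to the absolute irreducibility of $V_k$.
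\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Take $q=1$ and $\sigma=\cO$. It is a standard consequence of the Eichler-Shimura relation that evaluation induces an isomorphism $\rbar\otimes\pi_v^B(\rbar)\cong\pi\otimes_\F\bFp$; see \cite[\S4]{BDJ}.\footnote{The $\fm_{\rbar}$-torsion in $H^1$ is a direct sum of copies of $\rbar$ by \cite{BLR}. Conversely, let $g=\rbar(\Frob_w)$. On the subspace $\rbar\otimes\Hom_{G_F}(\rbar,H^1)$ of $H^1$, the Eichler-Shimura and Cayley-Hamilton relations give $g\otimes(T_w-\tr g)=1\otimes(\mathrm N(w)S_w-\det g)$. Both sides vanish if $g$ is not scalar. Now $\Frob_w\mapsto\mathrm N(w)S_w/\det g$ defines a homomorphism on $G_F$, and $G_F$ is generated by the elements with nonscalar image under $\rbar$. So both sides vanish for every $w\notin S$.}
Thus $\pi\otimes_\F\bFp\cong\pi_v^B(\rbar)^{\oplus2}$ as representations of $D^\times$, and Theorem \ref{thm:main} applies.
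\end{proof}

\begin{remark}
Theorem \ref{thm:main} also contains \cite[Thm.~6.11]{HW}. The representation $\pi^B(\rbar)$ considered there is the dual of the fibre of a patched module. By construction \cite[(5.2), (5.4)]{HW}, it is the $\fm_{\rbar}$-torsion in the mod $p$ cohomology with coefficients $\sigma=\sigma_p^v$ and a fixed central character $\psi$, with $\rbar$ factored out when $q=1$. Choose $Z$ in the kernel of $\psi$. As in the proof of (M2), fixing the central character has no effect on the $\fm_{\rbar}$-torsion. So $\pi\cong\pi^B(\rbar)$ if $q=0$, and $\pi\cong\pi^B(\rbar)^{\oplus2}$ if $q=1$.
\end{remark}

\begin{remark}
The exponent $l$ in Theorem \ref{thm:main} is not explicit. In particular, the argument does not recover the finer information on the socle filtration that \cite[Cor.~6.10]{HW} provides for generic $\rbar$.
\end{remark}

\begin{thebibliography}{BHHMS23}

\bibitem[BC08]{BC}
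L.~Berger and P.~Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque \textbf{319} (2008), 303--337.

\bibitem[BLR91]{BLR}
N.~Boston, H.~W.~Lenstra and K.~Ribet, \emph{Quotients of group rings arising from two-dimensional representations}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{312} (1991), 323--328.

\bibitem[BD14]{BD}
C.~Breuil and F.~Diamond, \emph{Formes modulaires de Hilbert modulo $p$ et valeurs d'extensions entre caract\`eres galoisiens}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 905--974.

\bibitem[BHHMS23]{BHHMS}
C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra and B.~Schraen, \emph{Gelfand-Kirillov dimension and mod $p$ cohomology for $\GL_2$}, Invent. Math. \textbf{234} (2023), 1--128.

\bibitem[BDJ10]{BDJ}
K.~Buzzard, F.~Diamond and F.~Jarvis, \emph{On Serre's conjecture for mod $\ell$ Galois representations over totally real fields}, Duke Math. J. \textbf{155} (2010), 105--161.

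\bibitem[Car86]{Car86}
H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{19} (1986), 409--468.

\bibitem[Car94]{Car94}
H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. \textbf{165} (1994), 213--237.

\bibitem[DPS23]{DPS23}
G.~Dospinescu, V.~Pa\v{s}k\=unas and B.~Schraen, \emph{Gelfand-Kirillov dimension and the $p$-adic Jacquet-Langlands correspondence}, J. Reine Angew. Math. \textbf{801} (2023), 57--114.

\bibitem[DPS25]{DPS25}
G.~Dospinescu, V.~Pa\v{s}k\=unas and B.~Schraen, \emph{Infinitesimal characters in arithmetic families}, Selecta Math. (N.S.) \textbf{31} (2025), Paper No.~76.

\bibitem[DL26]{DL}
A.~Dotto and B.~V.~Le Hung, \emph{Gelfand-Kirillov dimension and mod $p$ cohomology for inner forms of $\GL_2$}, arXiv:2604.15164.

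\bibitem[DLLM26]{DLLM}
A.~Dotto, D.~Le, B.~V.~Le Hung and S.~Morra, \emph{A note on finite length for $\GL_2$}, arXiv:2611.20896.

\bibitem[HW24]{HW}
Y.~Hu and H.~Wang, \emph{On some mod $p$ representations of quaternion algebra over $\Q_p$}, Compos. Math. \textbf{160} (2024); arXiv:2201.01464.

\bibitem[Laz65]{Lazard}
M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

\bibitem[LvO96]{LvO}
H.~Li and F.~van Oystaeyen, \emph{Zariskian filtrations}, $K$-Monographs in Mathematics, vol.~2, Kluwer, 1996.

\bibitem[Pa\v{s}22]{Pas}
V.~Pa\v{s}k\=unas, \emph{On some consequences of a theorem of J.~Ludwig}, J. Inst. Math. Jussieu \textbf{21} (2022), 1067--1106.

\bibitem[Sch11]{Schneider}
P.~Schneider, \emph{$p$-adic Lie groups}, Grundlehren Math. Wiss., vol.~344, Springer, 2011.

\bibitem[ST03]{ST}
P.~Schneider and J.~Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003), 145--196.

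\bibitem[Sch18]{Scholze}
P.~Scholze, \emph{On the $p$-adic cohomology of the Lubin-Tate tower}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 811--863.

\bibitem[Sen88]{Sen88}
S.~Sen, \emph{The analytic variation of $p$-adic Hodge structure}, Ann. of Math. \textbf{127} (1988), 647--661.

\bibitem[Sen93]{Sen93}
S.~Sen, \emph{An infinite dimensional Hodge-Tate theory}, Bull. Soc. Math. France \textbf{121} (1993), 13--34.

\bibitem[Ski09]{Skinner}
C.~Skinner, \emph{A note on the $p$-adic Galois representations attached to Hilbert modular forms}, Doc. Math. \textbf{14} (2009), 241--258.

\bibitem[Sor26a]{Sor}
R.~Sorgdrager, \emph{Gelfand-Kirillov bound for $p$-adic Banach representations with infinitesimal character for $\GL_2$ and quaternion units}, arXiv:2602.08856.

\bibitem[Sor26b]{SorThesis}
R.~Sorgdrager, \emph{Gelfand-Kirillov dimensions and the $p$-adic Langlands program}, Ph.D. thesis, 2026.

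\bibitem[Zha26]{Zhao}
J.~Zhao, \emph{Ramified tori and Gelfand-Kirillov dimension of mod $p$ representations}, with an appendix by Y.~Hu, arXiv:2611.04350.

\end{thebibliography}

\end{document}
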